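\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Neumann and Nahm pole half-indices]{Mirror symmetry of Neumann and Nahm pole half-indices for linear and circular quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}


\begin{abstract}
For every good linear or circular unitary quiver, we show that its Nahm pole half-index, a multiple bilateral basic hypergeometric series, equals the Neumann half-index of its mirror, an integral over a torus. Special cases are the dualities conjectured by Okazaki for $U(N)$ SQCD, for $T[SU(N)]$ and for the $U(N)$ ADHM theory.
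\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Throughout, $q$ and $t$ are real numbers in $(0,1)$. For $n\in\Z$ we write
\[
(x)_\infty:=\prod_{i\ge0}(1-q^ix),\qquad (x)_n:=\frac{(x)_\infty}{(q^nx)_\infty},\qquad (cx^{\pm})_\infty:=(cx)_\infty(c/x)_\infty .
\]
Our theta function is $F(x):=(q^{1/2}x^\pm)_\infty$. It satisfies
\begin{equation}\label{eq:F}
F(1/x)=F(x),\qquad F(q^nx)=(-x)^{-n}q^{-n^2/2}F(x).
\end{equation}
Ramanujan's ${}_1\psi_1$ summation can be written as a Laurent expansion on $|x|=1$:
\begin{equation}\label{eq:psi}
\frac{F(w/x)}{(t^{1/2}x^\pm)_\infty}=\frac{((qt)^{1/2}w^\pm)_\infty}{(q)_\infty(t)_\infty}\sum_{n\in\Z}h_n(w)x^{-n},
\qquad
h_n(w):=t^{n/2}\frac{((q/t)^{1/2}w)_n}{((qt)^{1/2}w)_n}.
\end{equation}
Here $h_{-n}(1/w)=h_n(w)$.

Identities of this kind arise from three-dimensional gauge theories with a boundary. The half-index of a Neumann boundary condition is an integral, and Dimofte, Gaiotto and Paquette \cite{DGP} expressed that of a Dirichlet boundary condition as a bilateral sum. For abelian $\mathcal N=4$ theories, Okazaki \cite{O1} found that mirror symmetry exchanges the two kinds of $\mathcal N=(0,4)$ boundary conditions. The basic identity in that case is \eqref{eq:psi}.

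Okazaki \cite{O2} then turned to non-abelian theories, where Dirichlet conditions must be replaced by Nahm poles. He gave a prescription for the Nahm pole half-index, and conjectured that it agrees with the Neumann half-index of the mirror theory once suitable Fermi multiplets are added. For unitary gauge groups his conjectures concern three families: $U(N)$ SQCD with $N_f\ge 2N$ flavours, the theory $T[SU(N)]$, and the $U(N)$ ADHM theory with $l$ flavours. He checked them by series expansion and numerically. Limits of these half-indices are expected to be the vacuum characters of the vertex algebras of Costello and Gaiotto \cite{CG}.

We will prove one identity that covers all good linear and circular quivers. We first introduce the factors of the sum. Let $\cP_M$ be the set of weakly decreasing $\lambda\in\Z^M$, and put $|\lambda|:=\sum\lambda_i$ and $\|\lambda\|:=\sum|\lambda_i|$.

\begin{definition}
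For $\lambda\in\cP_M$ and $\nu\in\cP_N$ we set
\begin{align*}
\omega_\lambda&:=\prod_{i=1}^M\frac1{(t^i)_\infty(qt^{i-1})_\infty}
\prod_{i<j}t^{\lambda_j-\lambda_i}\,\frac{1-q^{\lambda_i-\lambda_j}t^{j-i}}{1-t^{j-i}}\,
\frac{(t^{j-i+1})_{\lambda_i-\lambda_j}}{(qt^{j-i-1})_{\lambda_i-\lambda_j}},\\
H_{\lambda,\nu}(w)&:=\prod_{j=1}^{\min(M,N)}\big(q^{\frac12}t^{j+\frac{|M-N|-1}2}w^\pm\big)_\infty
\prod_{i=1}^M\prod_{j=1}^N h_{\lambda_i-\nu_j}\big(wt^{\frac{M-N}2-i+j}\big).
\end{align*}
\end{definition}

We have $H_{\lambda,\nu}(w)=H_{\nu,\lambda}(1/w)$. In Section \ref{section:main} we will see that the singularities of this function at $w\neq0$ are removable.

Next come the factors of the integral. For $x=(x_1,\dots,x_N)$ and a second list $y$, let $\det x:=x_1\cdots x_N$ and
\[
V(x):=\frac{(q)_\infty^N}{N!}\prod_{i\ne j}(x_i/x_j)_\infty\prod_{i,j}(tx_i/x_j)_\infty,
\qquad
B(x,y):=\prod_{i,j}\frac1{(t^{1/2}(x_i/y_j)^\pm)_\infty}.
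\]
The symbol $\oint$ denotes the mean value over the unit torus. The \emph{string} with centre $m$ and length $k\ge0$ is the list
\[
[m]_k:=\big(mt^{(k-1)/2},\,mt^{(k-3)/2},\dots,mt^{(1-k)/2}\big).
\]

\begin{definition}\label{def:quiver}
A \emph{quiver} consists of nonnegative integers $M_0,\dots,M_\ell$ (the ranks) and $w_1,\dots,w_\ell$ (the numbers of flavours), with $L:=\sum w_a>0$. It is of one of two kinds.
\begin{itemize}
\item \emph{Linear:} $M_0=M_\ell=0$ and $w_0=w_\ell=0$. The gauge nodes are $1,\dots,\ell-1$.
\item \emph{Circular:} $M_0=M_\ell$, and $M_a$, $w_a$ are extended to $a\in\Z$ with period $\ell$. All nodes are gauge nodes.
\end{itemize}
The quiver is \emph{good} if at each gauge node
\[
M_a>0\qquad\text{and}\qquad e_a:=w_a+M_{a-1}+M_{a+1}-2M_a\ge0 .
\]
Link $a$ joins the nodes $a-1$ and $a$. Define $p_a$ by $p_1=0$ and $p_{a+1}=p_a+w_a$, and for each link put
\[
s_a:=p_a+M_a-M_{a-1}.
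\]
Write $n_+:=\max(n,0)$. For a node $b$ and an integer $I$ with $p_b\le I\le p_{b+1}$, set
\[
k_a(b,I):=\begin{cases}(s_a-I)_+&\text{if } a\le b,\\ (I-s_a)_+&\text{if } a>b,\end{cases}
\qquad\qquad N_I:=M_b-\sum_a k_a(b,I).
\]
Here $a$ runs over all links, so over $\Z$ in the circular case.
\end{definition}

For a good quiver, $N_I$ is nonnegative and independent of $b$, see Lemma \ref{lem:path}. The quiver with ranks $N_I$ and one flavour at node $s_a$ for each $a$ is the mirror given by the brane rules of Hanany and Witten \cite{HW,GW}.

\begin{definition}\label{def:indices}
Fix a good quiver, and parameters $m_a,u_a$ $(1\le a\le\ell)$ and $z_I$ $(1\le I\le L)$ of modulus one. The \emph{Nahm pole half-index} of the quiver is
\[
\cS:=\sum_{\lambda^1,\dots,\lambda^\ell}\ \prod_{a=1}^\ell\Big(\omega_{\lambda^a}\Big(\frac{m_a}{m_{a+1}}\Big)^{|\lambda^a|}H_{\lambda^a,\lambda^{a-1}}(u_a)\prod_{p_a<I\le p_{a+1}}H_{\lambda^a,(0)}(z_I)\Big),
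\]
where $\lambda^a\in\cP_{M_a}$, $\lambda^0:=\lambda^\ell$ and $(0)\in\cP_1$. The \emph{Neumann half-index} of its mirror is
\[
\cN:=\oint\prod_{I=1}^LV(x^I)\,B(x^{I-1},x^I)\,F\Big(z_I\varepsilon_I\frac{\det x^{I-1}}{\det x^I}\Big)
\prod_{a=1}^\ell\Big(B(x^{s_a},m_a)\prod_{y\in Y_a}F\Big(\frac{u_am_a}{y}\Big)\Big).
\]
Here $x^I$ is a list of $N_I$ variables, and we integrate over $x^1,\dots,x^L$. The list $Y_a$ consists of $x^{p_a}$ and the strings $[m_b]_{k_b(a,p_a)}$ with $b\ne a$, and
\[
\varepsilon_I:=\prod_{a:\ p_a<I\le s_a}m_a\prod_{a:\ s_a<I\le p_a}m_a^{-1}.
\]
In the linear case $\lambda^\ell$, $x^0$ and $x^L$ are empty, so $m_{\ell+1}$ does not occur. In the circular case there is one more parameter $\mu$ of modulus one, and
\[
x^{I+L}=\mu x^I,\qquad m_{a+\ell}=\mu m_a,\qquad u_{a+\ell}=u_a,\qquad z_{I+L}=z_I .
\]
\end{definition}

\begin{remark}
Our $t$ is the $q^{1/2}t^2$ of \cite{O2}. The factors $V$ and $B$ are the Neumann vector multiplet and hypermultiplet of \cite[(2.4), (2.6)]{O2}, and each $F$ is a Fermi multiplet. The sum $\cS$ follows the prescription described in \cite[Section 1]{O2}. Its term of flux zero consists of the Slodowy slices and the top components of the hypermultiplets, and by \eqref{eq:omega} below $\omega_\lambda$ is a squared principal specialization of a Macdonald polynomial divided by its norm. The labelling of the parameters is our own. In particular, the arguments of the Fermi multiplets are derived here, and are not transcribed from the case-by-case formulas of \cite{O2}.
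\end{remark}

We can now state the main theorem.

\begin{theorem}\label{theo:main}
For every good linear or circular quiver, the series $\cS$ converges absolutely and
\[
\cN=\cS .
\]
\end{theorem}

Theorem \ref{theo:main} gives the dualities for all three unitary families of \cite{O2}, in all ranks and in both directions. We know of no earlier proof of them for non-abelian gauge groups. The theorem also supplies the Fermi multiplets for the quivers not treated there. The fourth family of \cite{O2}, which pairs the $USp(2N)$ ADHM theory with a quiver of affine type $D$, is not covered.

The proof needs the following integral. As usual $P_\lambda=P_\lambda(\,\cdot\,;q,t)$ is the Macdonald polynomial \cite{Mac}, extended to $\cP_M$ by $P_{\lambda+(1^M)}(x)=\det x\cdot P_\lambda(x)$.

\begin{theorem}\label{theo:string}
Let $k_1,\dots,k_n$ be positive integers with sum $M$, and let $m=(m_1,\dots,m_n)$ lie on the unit torus. For $\lambda\in\cP_M$ and $z\ne0$ we have, with $x=(x_1,\dots,x_n)$,
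\begin{multline*}
\frac{(q)_\infty^n}{n!}\oint F\Big(z\frac{\det m}{\det x}\Big)\frac{\prod_{i\ne j}(x_i/x_j)_\infty}{\prod_{i,j}(t^{k_j/2}(x_i/m_j)^\pm)_\infty}\,
P_\lambda\big(x,[m_1]_{k_1-1},\dots,[m_n]_{k_n-1}\big)\\
=\frac{H_{\lambda,(0)}(z)}{\prod_{i,j}(t^{(k_i+k_j)/2}m_i/m_j)_\infty}\,P_\lambda\big([m_1]_{k_1},\dots,[m_n]_{k_n}\big).
\end{multline*}
\end{theorem}

When all $k_j=1$, this is an integral form of Noumi's $q$-difference operator \cite{NS}; related elliptic operators appear in \cite{RR}. For general $k_j$ it plays the role of the Hanany--Witten move. Our other main tool is an integral of Albion, Rains and Warnaar \cite{ARW}. The plan of attaching one operator to each five-brane is taken from work on partition functions without boundary \cite{GHP,As,HPS}.

Section \ref{section:main} deduces Theorem \ref{theo:main} from Theorem \ref{theo:string}, and Section \ref{section:string} proves Theorem \ref{theo:string}. Section \ref{section:examples} writes out Okazaki's three families and a further example.

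\section{Proof of Theorem \ref{theo:main}}\label{section:main}

For a list of strings $\sigma=([m_1]_{k_1},\dots,[m_n]_{k_n})$ with centres of modulus one, put
\[
K(\sigma):=\prod_{i,j=1}^n\ \prod_{r=1}^{\min(k_i,k_j)}\frac1{(t^{r+|k_i-k_j|/2}m_i/m_j)_\infty},
\qquad c_k:=\prod_{r=1}^k(t^r)_\infty .
\]
This is the factor attached to a puncture in \cite{GRRY}. We regard a point $x$ of the torus as a list of strings of length one, so that $K(x)=\prod_{i,j}(tx_i/x_j)_\infty^{-1}$.

The $P_\lambda$ form an orthogonal basis of the symmetric functions on the torus for
\[
\langle f,g\rangle:=\oint V(x)K(x)^2f(x)\overline{g(x)} .
\]
For $\lambda\in\cP_M$, Macdonald's evaluation and norm formulas \cite[VI.6, VI.9]{Mac} read
\begin{align*}
P_\lambda([1]_M)&=\prod_{i<j}t^{(\lambda_j-\lambda_i)/2}\frac{(t^{j-i+1})_{\lambda_i-\lambda_j}}{(t^{j-i})_{\lambda_i-\lambda_j}},\\
\langle P_\lambda,P_\lambda\rangle&=\frac{(q)_\infty^M}{(t)_\infty^M}\prod_{i<j}\frac{(q^{\lambda_i-\lambda_j}t^{j-i})_\infty(q^{\lambda_i-\lambda_j+1}t^{j-i})_\infty}{(q^{\lambda_i-\lambda_j}t^{j-i+1})_\infty(q^{\lambda_i-\lambda_j+1}t^{j-i-1})_\infty}.
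\end{align*}
Hence
\begin{equation}\label{eq:omega}
\omega_\lambda=\frac{P_\lambda([1]_M)^2}{c_M^2\,\langle P_\lambda,P_\lambda\rangle}.
\end{equation}
We write $\phi_\lambda:=P_\lambda/\langle P_\lambda,P_\lambda\rangle^{1/2}$.

We use two operators. The first is diagonal:
\[
Q(z)\phi_\lambda:=H_{\lambda,(0)}(z)\,\phi_\lambda .
\]
The second takes functions of $N+k$ variables to functions of $N$ variables:
\[
\big(D_k(m,u)f\big)(x):=\frac1{c_k}\prod_{i=1}^N\frac{F(um/x_i)}{(t^{(k+1)/2}(x_i/m)^\pm)_\infty}\cdot f(x,[m]_k).
\]

\begin{lemma}\label{lem:D}
Let $k\ge0$, $M=N+k$, $\lambda\in\cP_M$, $\nu\in\cP_N$, $|m|=1$ and $u\neq0$. Then
\[
\langle D_k(m,u)\phi_\lambda,\phi_\nu\rangle=m^{|\lambda|-|\nu|}\sqrt{\omega_\lambda\omega_\nu}\;H_{\lambda,\nu}(u).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:D}]
We use the Macdonald polynomial AFLT integral of \cite{ARW}, with the parameter $b$ there equal to $t^{k+1}$. For partitions $\lambda\in\cP_M$ and $\nu\in\cP_N$ it states that
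\begin{align*}
&\frac1{N!}\oint P_\nu(y)P_\lambda(y,t,t^2,\dots,t^k)\prod_{i=1}^N\frac{(a/y_i)_\infty(qy_i/a)_\infty}{(t^{k+1}/y_i)_\infty(y_i)_\infty}\prod_{i\ne j}\frac{(y_i/y_j)_\infty}{(ty_i/y_j)_\infty}\\
&\qquad=t^{(k+1)|\nu|+|\lambda|}P_\nu(1,t,\dots,t^{N-1})P_\lambda(1,t,\dots,t^{M-1})\\
&\qquad\qquad\cdot\prod_{i=1}^N\Big(\frac{(t)_\infty(at^{-k-i})_\infty(qt^{k+i}/a)_\infty}{(q)_\infty(t^i)_\infty(t^{k+i})_\infty}\prod_{j=1}^M\frac{(at^{N-i-j+1}q^{\nu_i+\lambda_j})_\infty}{(at^{N-i-j}q^{\nu_i+\lambda_j})_\infty}\Big),
\end{align*}
where the mean is over $|y_i|=r$ with $t^{k+1}<r<1$. Put $y=t^{(k+1)/2}x$ and $a=q^{1/2}t^{(k+1)/2}u$. For $\lambda=\nu=0$ the product over $j$ telescopes. In general its $(i,j)$ factor, divided by the value at $\lambda=\nu=0$, is
\[
t^{-(\nu_i+\lambda_j)/2}\,h_{\nu_i+\lambda_j}\big(ut^{(M+N)/2+1-i-j}\big).
\]
These powers of $t$ cancel against those coming from the homogeneity of $P_\nu$ and $P_\lambda$. With $\nu^*:=(-\nu_N,\dots,-\nu_1)$, the result is
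\begin{equation}\label{eq:aflt}
\oint VK^2\,P_\nu\cdot D_k(1,u)P_\lambda=\frac{P_\lambda([1]_M)P_\nu([1]_N)}{c_Mc_N}\,H_{\lambda,\nu^*}(u).
\end{equation}

Both sides of \eqref{eq:aflt} are unchanged by $(\lambda,\nu)\mapsto(\lambda+(1^M),\nu-(1^N))$. Also, on each side the value at $(\nu+(1^N),u)$ is the value at $(\nu,qu)$ times a factor independent of $\lambda$ and $\nu$. On the left this follows from \eqref{eq:F}, and on the right from $h_{n+1}(w)=h_1(w)h_n(qw)$. The two factors agree, because \eqref{eq:aflt} holds for partitions. So \eqref{eq:aflt} holds on all of $\cP_M\times\cP_N$.

On the torus $\overline{P_\nu}=P_{\nu^*}$. Replacing $\nu$ by $\nu^*$ and using \eqref{eq:omega} gives the lemma for $m=1$. The general case follows by homogeneity.
\end{proof}

In particular $H_{\lambda,\nu}(w)$ is holomorphic for $w\ne0$.

\begin{lemma}\label{lem:conv}
For fixed $M,N$ and $|w|=1$ we have
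\begin{equation}\label{eq:Hbound}
H_{\lambda,\nu}(w)=O\big(t^{\frac12\sum_{i,j}|\lambda_i-\nu_j|}\big).
\end{equation}
For a good quiver, $\cS$ converges absolutely.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
On a circle $|w|=R$ that avoids the poles of all the $h_n$, we have $h_n(w)=O(t^{|n|/2})$. So \eqref{eq:Hbound} holds on two circles, one on each side of $|w|=1$. The maximum principle gives it in between.

Since $\omega_\lambda=O(t^{-\sum_{i<j}|\lambda_i-\lambda_j|})$, a term of $\cS$ is $O(t^{E/2})$, where
\[
E:=\sum_{a=1}^\ell\Big(\sum_{i,j}|\lambda^a_i-\lambda^{a-1}_j|+w_a\|\lambda^a\|-\sum_{i,j}|\lambda^a_i-\lambda^a_j|\Big).
\]
The exponent $E/2$ is the monopole dimension of \cite{GW}. For $\gamma\in\frac12+\Z$, let $d_a(\gamma)$ be the number of entries of $\lambda^a$ that $\gamma$ separates from $0$. The distance between two integers is the number of $\gamma$ that separate them, so
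\[
E=\sum_\gamma\sum_{a=1}^\ell\Big(e_ad_a(\gamma)+\big(d_a(\gamma)-d_{a-1}(\gamma)\big)^2\Big).
\]
If some $d_a(\gamma)\ne0$, the inner sum is at least $1$. In the linear case this is because $d_0=d_\ell=0$, and in the circular case because $\sum e_a=L>0$. Thus $E\ge\max_{a,i}|\lambda_i^a|$, and the series converges absolutely.
\end{proof}

The operator $D_k$ evaluates its argument away from the torus, so we must keep track of domains. For $r>0$, let $\cA_r$ be the space of symmetric holomorphic functions on the region $t^r<|x_i|<t^{-r}$.

\begin{lemma}\label{lem:A}
The elements of $\cA_r$ are exactly the series $\sum f_\lambda\phi_\lambda$ with $f_\lambda=O(t^{r'\|\lambda\|})$ for every $r'<r$. These series converge locally uniformly. Consequently $Q(z)$ maps $\cA_r$ to $\cA_{r+1/2}$ when $|z|=1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:A}]
If $\nu\le\lambda$ in the dominance order, then $\|\nu\|\le\|\lambda\|$. The weight $VK^2$ is $\prod_{i<j}|x_i-x_j|^2$ times a positive continuous function. Hence $\phi_\lambda$ is a combination of the Schur functions indexed by $\nu\le\lambda$, with uniformly bounded coefficients. It follows that
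\[
|\phi_\lambda(x)|\le C(1+\|\lambda\|)^C\,t^{-r'\|\lambda\|}\qquad\text{for } t^{r'}\le|x_i|\le t^{-r'},
\]
which proves the convergence.

Conversely, the monomial symmetric function indexed by $\nu$ is orthogonal to $\phi_\lambda$ if $\|\nu\|<\|\lambda\|$. For $f\in\cA_r$, Cauchy's estimates for the remaining Laurent coefficients give $\langle f,\phi_\lambda\rangle=O(t^{r'\|\lambda\|})$ for every $r'<r$. The last assertion follows from \eqref{eq:Hbound}.
\end{proof}

We now describe the two operators in terms of strings.

\begin{lemma}\label{lem:moves}
Let $k\ge1$, and let $\sigma=([m_1]_{k_1},\dots,[m_n]_{k_n})$ with $1\le k_j\le k$. Assume that $m_1,\dots,m_n,m,u,z$ have modulus one.
\begin{enumerate}
\item[\textnormal{(a)}] For $f\in\cA_{(k+1)/2}$ we have
\[
K(\sigma)\,\big(D_k(m,u)f\big)(\sigma)=\prod_{y\in\sigma}F(um/y)\cdot K(\sigma,[m]_k)\,f(\sigma,[m]_k),
\]
where $y$ runs over all entries of all the strings.
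\item[\textnormal{(b)}] Let $\sigma^-:=([m_1]_{k_1-1},\dots,[m_n]_{k_n-1})$. For $f\in\cA_{k/2}$ we have
\[
K(\sigma)\,\big(Q(z)f\big)(\sigma)=\oint V(x)\,F\Big(\frac{zm_1\cdots m_n}{\det x}\Big)\prod_{j:\,k_j=1}B(x,m_j)\cdot K(x,\sigma^-)\,f(x,\sigma^-),
\]
where $x=(x_1,\dots,x_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:moves}]
(a) Since $k_j\le k$, the definition of $K$ gives
\[
\frac{K(\sigma)}{K(\sigma,[m]_k)}=c_k\prod_{j=1}^n\prod_{r=1}^{k_j}\big(t^{r+(k-k_j)/2}(m_j/m)^\pm\big)_\infty
=c_k\prod_{y\in\sigma}\big(t^{(k+1)/2}(y/m)^\pm\big)_\infty .
\]
(b) In the same way,
\begin{align*}
\frac{K(\sigma^-)}{K(\sigma)}&=\prod_{i,j}(t^{(k_i+k_j)/2}m_i/m_j)_\infty,\\
V(x)\,\frac{K(x,\sigma^-)}{K(\sigma^-)}\prod_{j:\,k_j=1}B(x,m_j)&=\frac{(q)_\infty^n}{n!}\,\frac{\prod_{i\ne j}(x_i/x_j)_\infty}{\prod_{i,j}(t^{k_j/2}(x_i/m_j)^\pm)_\infty}.
\end{align*}
So for $f=\phi_\lambda$ the claim is Theorem \ref{theo:string}. The points $(x,\sigma^-)$ lie in a compact subset of the region for $\cA_{k/2}$, and $\sigma$ lies in the region for $\cA_{(k+1)/2}$. By Lemma \ref{lem:A} we may therefore sum over $\lambda$.
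\end{proof}

From now on we fix a good quiver. The pairs $(b,I)$ with $p_b\le I\le p_{b+1}$ are the points of a path with two kinds of steps:
\[
\text{link step } a:\ (a-1,p_a)\to(a,p_a),\qquad\quad \text{flavour step } I:\ (b,I-1)\to(b,I).
\]
The $s_a$ are weakly increasing, because $s_{a+1}-s_a=e_a$. In the linear case we put $s_0=-\infty$ and $s_{\ell+1}=\infty$. Call $(b,I)$ \emph{positive} if $I<s_b$, \emph{negative} if $I>s_{b+1}$, and \emph{neutral} otherwise. Thus $k_a(b,I)$ can be nonzero for $a\le b$ only at a positive point, and for $a>b$ only at a negative point. A \emph{segment} is the part of the path between two consecutive neutral points.

\begin{lemma}\label{lem:path}
The following hold.
\begin{enumerate}
\item[\textnormal{(a)}] No step joins a positive point and a negative point.
\item[\textnormal{(b)}] In the linear case both ends of the path are neutral. In the circular case some point is neutral.
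\item[\textnormal{(c)}] The number $N_I$ is independent of $b$, and $N_I\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:path}]
(a) If $(b,I-1)$ is negative, so is $(b,I)$. If it is positive, then $I\le s_b\le s_{b+1}$, so $(b,I)$ is not negative. If $(a-1,I)$ is positive, so is $(a,I)$. If it is negative, then $I>s_a$, so $(a,I)$ is not positive.

(b) In the linear case the ends are $(0,0)$ and $(\ell,L)$, and we have $s_1=M_1>0$ and $s_\ell=L-M_{\ell-1}<L$. Suppose that a circular path has no neutral point. By (a), its points are all positive or all negative. Then $M_a-M_{a-1}=s_a-p_a$ has the same strict sign for all $a$, which contradicts periodicity.

(c) Link step $a$ changes both $M_b$ and the sum of the lengths by $s_a-p_a$, so it does not change $N_I$. At a neutral point $N_I=M_b\ge0$. On a segment without negative points, $N_I$ weakly increases from left to right. On a segment without positive points, it weakly increases from right to left. By (a), these are all the segments.
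\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We assign the factors of the integrand to the steps. Flavour step $I$ and link step $a$ receive, respectively,
\begin{equation}\label{eq:factors}
B(x^{I-1},x^I)\,F\Big(z_I\varepsilon_I\frac{\det x^{I-1}}{\det x^I}\Big)
\qquad\text{and}\qquad
B(x^{s_a},m_a)\prod_{y\in Y_a}F\Big(\frac{u_am_a}y\Big).
\end{equation}
These are real and smooth on the torus. We also assign a matrix to each step, with rows $\nu$ belonging to its left end and columns $\lambda$ to its right end. The entries are, respectively,
\begin{equation}\label{eq:matrices}
\delta_{\lambda,\nu}\,H_{\lambda,(0)}(z_I)
\qquad\text{and}\qquad
m_a^{|\lambda|-|\nu|}\sqrt{\omega_\lambda\omega_\nu}\,H_{\lambda,\nu}(u_a).
\end{equation}

Consider a segment from $(b_0,I_0)$ to $(b_1,I_1)$. If it contains link step $a$, then $I_0\le s_a\le I_1$, because its ends are neutral. So its factors involve only $x^{I_0},\dots,x^{I_1}$. We attach a bounded operator $T$ to it as follows. If $I_0=I_1$, the segment is a single link step with $s_a=p_a$, and $T$ is multiplication by its factor. Otherwise, let $Z(x^{I_0},x^{I_1})$ be the product of its factors, integrated against $V(x^I)$ for $I_0<I<I_1$, and put
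\[
(Tf)(x):=K(x)^{-1}\oint V(x')\,Z(x,x')\,K(x')f(x').
\]
We claim that the matrix $\langle T\phi_\lambda,\phi_\nu\rangle$ is the product of the matrices \eqref{eq:matrices} along the segment, understood as an iterated sum.

If $I_0=I_1$, then $T=D_0(m_a,u_a)$, and the claim is Lemma \ref{lem:D}.

Next suppose that $I_0<I_1$ and that the segment has no negative point. Then each of its link steps has $s_a>p_a$. Indeed $s_a<p_a$ would make the left end of the step negative, and $s_a=p_a$ would make both ends neutral. Start with $f_{b_1,I_1}:=\phi_\lambda$ and move to the left, setting
\[
f_{b,I-1}:=Q(z_I)f_{b,I},\qquad f_{a-1,p_a}:=D_{s_a-p_a}(m_a,u_a)f_{a,p_a}.
\]
By induction,
\begin{equation}\label{eq:domain}
f_{b,I}\in\cA_r\qquad\text{with}\qquad r=\tfrac12\big(1+(s_b-I)_+\big).
\end{equation}
For a flavour step this follows from Lemma \ref{lem:A}. For a link step it holds because $D_k$ maps $\cA_{(k+1)/2}$ to $\cA_{(k+1)/2}$, and $s_{a-1}\le s_a$. By \eqref{eq:domain} and Lemma \ref{lem:A}, each operator may be applied term by term to the expansion of its argument. Lemma \ref{lem:D} then shows that $\langle f_{b_0,I_0},\phi_\nu\rangle$ is the required matrix product.

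It remains to see that $f_{b_0,I_0}=T\phi_\lambda$. Let $\sigma_{b,I}$ be the list made of $x^I$ and the nonempty strings $[m_a]_{k_a(b,I)}$. It has $M_b$ entries in all. Put
\[
g_{b,I}(x^I):=K(\sigma_{b,I})\,f_{b,I}(\sigma_{b,I}).
\]
At link step $a$ we have $\sigma_{a-1,p_a}=Y_a$. Its strings have length at most $s_a-p_a$, since the $s_a$ are weakly increasing. Lemma \ref{lem:moves}(a) gives
\[
g_{a-1,p_a}=\prod_{y\in Y_a}F(u_am_a/y)\cdot g_{a,p_a}.
\]
At flavour step $I$, the list $\sigma_{b,I-1}$ consists of $N_I$ strings, and the product of their centres is $\varepsilon_I\det x^{I-1}$. Its strings of length one are the entries of $x^{I-1}$ and the $m_a$ with $p_a<s_a=I$. Moreover $(x^I,\sigma_{b,I-1}^-)=\sigma_{b,I}$. By \eqref{eq:domain} we may apply Lemma \ref{lem:moves}(b), and we get
\[
g_{b,I-1}(x^{I-1})=\oint V(x^I)B(x^{I-1},x^I)F\Big(z_I\varepsilon_I\frac{\det x^{I-1}}{\det x^I}\Big)\prod_{a:\ p_a<s_a=I}B(x^I,m_a)\cdot g_{b,I}(x^I).
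\]
The links $a$ in this product belong to the segment, because its left end is neutral. Together the two recursions therefore produce each factor \eqref{eq:factors} of the segment exactly once. At both ends $\sigma_{b,I}=x^I$. Hence $f_{b_0,I_0}=T\phi_\lambda$, as required.

Finally suppose that the segment has negative points. By Lemma \ref{lem:path} it has no positive point. We read it backwards, that is, we replace $(b,I)$ by $(-b,-I)$. This changes the signs of $p_a$ and $s_a$, interchanges positive and negative points, and inverts $\varepsilon_I$. If we also invert each $z_I$, the factors \eqref{eq:factors} are unchanged. They are real, so the operator of the reversed segment is the adjoint $T^*$, and the previous case applies to it. For $|w|=1$ we have
\[
\overline{H_{\lambda,(0)}(1/w)}=H_{\lambda,(0)}(w),\qquad \overline{H_{\nu,\lambda}(w)}=H_{\lambda,\nu}(w).
\]
So the conjugate transposes of the matrices of the reversed segment are the matrices \eqref{eq:matrices}. This proves the claim in all cases.

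We now join the segments. In the linear case, let $T_1,\dots,T_n$ be their operators from left to right. There are no variables at the two ends of the path, and by construction
\[
\cN=\langle T_1\cdots T_n1,1\rangle .
\]
In the circular case, let $T_1,\dots,T_n$ belong to one period, starting at a neutral point. The factors \eqref{eq:factors} are periodic, so $\cN$ may be computed on this period. Put $(Rf)(x):=f(x/\mu)$, so that $R\phi_\lambda=\mu^{-|\lambda|}\phi_\lambda$. Since $L>0$, the operator $T_1\cdots T_nR$ has a smooth kernel. The Fourier series of this kernel converges absolutely. So the operator is of trace class, and its trace is the integral of the kernel over the diagonal. That is,
\[
\cN=\operatorname{Tr}(T_1\cdots T_nR).
\]

In both cases we expand in the bases $\phi_\lambda$ and use the claim. Node $a$ receives a factor $\sqrt{\omega_{\lambda^a}}$ from each of its two links, and the powers of $m_a$ and $\mu$ combine to $(m_a/m_{a+1})^{|\lambda^a|}$. We obtain $\cS$, summed in a particular order. By Lemma \ref{lem:conv} the order is irrelevant.
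\end{proof}

\section{Proof of Theorem \ref{theo:string}}\label{section:string}

Both sides are holomorphic in $z\ne0$, and for non-real $z$ they are continuous in $t$ and $m$. So we may assume that $|z|$ is small, that the $m_j$ are distinct, and that $\log t/\log q$ is irrational. Put
\[
\xi_j:=t^{k_j/2}m_j,\qquad \eta_j:=t^{k_j/2}/m_j,\qquad v:=q^{1/2}t^{-M/2}z,
\]
and let $f(x):=P_\lambda(x,[m_1]_{k_1-1},\dots,[m_n]_{k_n-1})$. The left-hand side of the theorem is $\frac{1}{n!}\oint Gf$, where
\[
G(x):=(q)_\infty^n\,F\Big(z\frac{\det m}{\det x}\Big)\frac{\prod_{i\ne j}(x_i/x_j)_\infty}{\prod_{i,j}(\xi_j/x_i)_\infty(\eta_jx_i)_\infty}.
\]

We first evaluate this by residues. By \eqref{eq:F},
\[
\frac{G(x_1,\dots,qx_i,\dots,x_n)}{G(x)}\longrightarrow v\qquad\text{as } x_i\to0,
\]
locally uniformly in the other variables. Since $f$ is a Laurent polynomial and $v$ is small, we can shrink the contours to zero one after another, through circles of radius $rq^R$ with $r$ generic and $R\to\infty$. We meet simple poles at $x_i\in\xi_jq^{\Z_{\ge0}}$. Once one variable is placed in the $j$-th of these sequences, the numerator of $G$ cancels the poles of the other variables in the same sequence. By symmetry, the integral is therefore the sum over $\kappa\in\Z_{\ge0}^n$ of the residues of $Gf/\det x$ at $x=q^\kappa\xi:=(q^{\kappa_i}\xi_i)_i$. This residue is
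\[
F\big(q^{-|\kappa|}t^{-M/2}z\big)\,f(q^\kappa\xi)\prod_{i,j}\frac{1}{(q^{-\kappa_j}\xi_i/\xi_j)_{\kappa_i}\,(q^{\kappa_i}\xi_i\eta_j)_\infty}.
\]

Let $\Delta(y):=\prod_{i<j}(y_i-y_j)$. We use the standard identity
\[
\prod_{i,j}\frac{(q\xi_i/\xi_j)_{\kappa_i}}{(q^{-\kappa_j}\xi_i/\xi_j)_{\kappa_i}}=(-1)^{|\kappa|}q^{|\kappa|(|\kappa|+1)/2}\,\frac{\Delta(q^\kappa\xi)}{\Delta(\xi)}.
\]
Indeed, the factor $(i,i)$ equals $(-1)^{\kappa_i}q^{\kappa_i(\kappa_i+1)/2}$, and the factors $(i,j)$ and $(j,i)$ multiply to $q^{\kappa_i\kappa_j}(q^{\kappa_i}\xi_i-q^{\kappa_j}\xi_j)/(\xi_i-\xi_j)$. Combining this with \eqref{eq:F}, we find
\begin{equation}\label{eq:residues}
\frac1{n!}\oint Gf=\frac{F(t^{-M/2}z)}{\prod_{i,j}(\xi_i\eta_j)_\infty}\sum_{\kappa\in\Z_{\ge0}^n}v^{|\kappa|}\,\frac{\Delta(q^\kappa\xi)}{\Delta(\xi)}\prod_{i,j}\frac{(\xi_i\eta_j)_{\kappa_i}}{(q\xi_i/\xi_j)_{\kappa_i}}\,f(q^\kappa\xi).
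\end{equation}
The terms are $O((C|v|)^{|\kappa|})$ for a constant $C$. So the sum converges absolutely, and the order in which we took the residues does not matter.

We now recall the eigenvalue equation for Noumi's operator \cite{NS}. For $y=(y_1,\dots,y_M)$ we have, as power series in $v$,
\begin{equation}\label{eq:noumi}
\sum_{\kappa\in\Z_{\ge0}^M}v^{|\kappa|}\,\frac{\Delta(q^\kappa y)}{\Delta(y)}\prod_{i,j=1}^M\frac{(ty_i/y_j)_{\kappa_i}}{(qy_i/y_j)_{\kappa_i}}\,P_\lambda(q^\kappa y)
=P_\lambda(y)\prod_{i=1}^M\frac{(vq^{\lambda_i}t^{M-i+1})_\infty}{(vq^{\lambda_i}t^{M-i})_\infty}.
\end{equation}
This extends from partitions to $\cP_M$, since adding $(1^M)$ to $\lambda$ amounts to replacing $v$ by $qv$. We take
\[
y=t^{1/2}\big([m_1]_{k_1},\dots,[m_n]_{k_n}\big),
\]
whose entries are $t^{-r}\xi_j$ with $0\le r<k_j$. By our assumptions no denominator in \eqref{eq:noumi} vanishes.

If $r\ge1$, then $t\cdot t^{-r}\xi_j$ is also an entry of $y$. A term of \eqref{eq:noumi} that shifts $t^{-r}\xi_j$ therefore contains a factor $(1)_d$ with $d>0$, and vanishes. So only $\xi_1,\dots,\xi_n$ are shifted, say by $q^{\kappa_1},\dots,q^{\kappa_n}$. The remaining entries form the strings $[m_j]_{k_j-1}$, so the polynomial in the summand is $f(q^\kappa\xi)$.

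Write $X=\xi_i/\xi_j$. Apart from $\Delta(q^\kappa\xi)/\Delta(\xi)$, the entry $\xi_i$ and the $j$-th string contribute
\[
\prod_{r=0}^{k_j-1}\frac{(t^{r+1}X)_{\kappa_i}}{(qt^rX)_{\kappa_i}}\prod_{r=1}^{k_j-1}\frac{1-q^{\kappa_i}t^rX}{1-t^rX}
=\frac{(t^{k_j}X)_{\kappa_i}}{(qX)_{\kappa_i}}=\frac{(\xi_i\eta_j)_{\kappa_i}}{(q\xi_i/\xi_j)_{\kappa_i}} .
\]
Hence the sums in \eqref{eq:residues} and \eqref{eq:noumi} coincide.

Finally, $P_\lambda(y)=t^{|\lambda|/2}P_\lambda([m_1]_{k_1},\dots,[m_n]_{k_n})$ and $F(t^{-M/2}z)=(v)_\infty(q^{1/2}t^{M/2}/z)_\infty$. We have
\[
t^{|\lambda|/2}F(t^{-M/2}z)\prod_{i=1}^M\frac{(vq^{\lambda_i}t^{M-i+1})_\infty}{(vq^{\lambda_i}t^{M-i})_\infty}
=(q^{1/2}t^{M/2}z^\pm)_\infty\prod_{i=1}^Mh_{\lambda_i}\big(zt^{\frac{M+1}2-i}\big)=H_{\lambda,(0)}(z),
\]
and the theorem follows. \qed

\section{Applications to Okazaki's families}\label{section:examples}

In each example we specify the quiver of the sum $\cS$, and read off the integral $\cN$ from Definitions \ref{def:quiver} and \ref{def:indices}.

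\begin{example}[Neumann conditions for SQCD]
Let $\ell=N_f\ge2N$ and $M_a=\min(a,N,\ell-a)$. Place one flavour at node $N$ and one at node $\ell-N$. Then $L=2$, all $s_a$ equal $1$, and $N_1=N$. Theorem \ref{theo:main} says that the Nahm pole half-index of this quiver is
\begin{multline*}
\prod_{b<a\le N}F\Big(\frac{u_am_a}{m_b}\Big)\prod_{\ell-N<a<b}F\Big(\frac{u_am_a}{m_b}\Big)
\oint V(x)\,F\Big(\frac{z_1m_1\cdots m_N}{\det x}\Big)F\Big(\frac{z_2\det x}{m_{\ell-N+1}\cdots m_\ell}\Big)\\
\cdot\prod_{a=1}^{\ell}B(x,m_a)\prod_{a=N+1}^{\ell-N}\prod_{i=1}^NF\Big(\frac{u_am_a}{x_i}\Big).
\end{multline*}
This is the Neumann half-index of $U(N)$ SQCD with neutral Fermi multiplets, two determinant ones, and $N_f-2N$ fundamental ones. It gives the duality of \cite[Sections 4.1 and 4.3.1]{O2}.
\end{example}

\begin{example}[Nahm pole for SQCD]
Take the linear quiver with $\ell=2$, $M_1=N$ and $w_1=L=N_f\ge2N$. Then $s_1=N$, $s_2=L-N$ and $N_I=\min(I,N,L-I)$. The lists $Y_a$ are empty, and
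\begin{multline*}
\sum_{\lambda\in\cP_N}\omega_\lambda\Big(\frac{m_1}{m_2}\Big)^{|\lambda|}\prod_{I=1}^LH_{\lambda,(0)}(z_I)\\
=\oint B(x^N,m_1)B(x^{L-N},m_2)\prod_{I=1}^LV(x^I)B(x^{I-1},x^I)F\Big(z_I\varepsilon_I\frac{\det x^{I-1}}{\det x^I}\Big).
\end{multline*}
Here $\varepsilon_I=m_1$ for $I\le N$, $\varepsilon_I=1/m_2$ for $I>L-N$, and $\varepsilon_I=1$ otherwise. This gives the duality of \cite[Sections 4.2 and 4.3.2]{O2}.
\end{example}

\begin{example}[{$T[SU(N)]$}]
Take the linear quiver with $\ell=N$, $M_a=a$ for $a<N$, and $N$ flavours at node $N-1$. All $s_a$ equal $1$, and $N_I=N-I$ for $1\le I\le N$. So the quiver is its own mirror, and its Nahm pole half-index equals
\[
\prod_{b<a<N}F\Big(\frac{u_am_a}{m_b}\Big)\oint\prod_{a=1}^NB(x^1,m_a)\prod_{I=1}^NV(x^I)B(x^{I-1},x^I)F\Big(z_I\varepsilon_I\frac{\det x^{I-1}}{\det x^I}\Big),
\]
with $\varepsilon_1=m_1\cdots m_{N-1}$ and $\varepsilon_I=1/m_N$ for $I\ge2$. This gives the duality of \cite[Section 5]{O2}.
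\end{example}

\begin{example}[The $U(N)$ ADHM theory]
For a circular quiver with all $M_a=N$ we have $s_a=p_a$, $N_I=N$ and $\varepsilon_I=1$. The necklace with $\ell=l$ nodes and a single flavour, at node $l$, has Nahm pole half-index
\[
F(z_1\mu^{-N})\oint V(x)B(x,\mu x)\prod_{a=1}^l\Big(B(x,m_a)\prod_{i=1}^NF\Big(\frac{u_am_a}{x_i}\Big)\Big).
\]
This is the Neumann half-index of the ADHM theory with $l$ flavours. The choice $\ell=1$, $L=l$ gives the other direction:
\begin{multline*}
\sum_{\lambda\in\cP_N}\omega_\lambda\,\mu^{-|\lambda|}H_{\lambda,\lambda}(u_1)\prod_{I=1}^lH_{\lambda,(0)}(z_I)\\
=\oint B(x^0,m_1)\prod_{i=1}^NF\Big(\frac{u_1m_1}{x^0_i}\Big)\prod_{I=1}^lV(x^I)B(x^{I-1},x^I)F\Big(z_I\frac{\det x^{I-1}}{\det x^I}\Big),
\end{multline*}
where $x^l=\mu x^0$. These are the two dualities of \cite[Section 6]{O2}.
\end{example}

\begin{example}
A quiver outside these families is the linear one with $\ell=4$, ranks $2,4,2$ and four flavours at the middle node. Here $(p_1,\dots,p_4)=(0,0,4,4)$ and all $s_a$ equal $2$, so the mirror is the same quiver. Strings of length two now occur, and the neutral Fermi multiplets in $\cN$ depend on $t$. They contribute
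\[
\prod_{\pm}F\big(t^{\pm1/2}u_2m_2/m_1\big)\,F\big(t^{\pm1/2}u_3m_3/m_4\big).
\]
\end{example}

\begin{remark}
Theorem \ref{theo:main} includes the case $t=q$, which is the twist limit of \cite{O2}. There $P_\lambda$ is a Schur function and
\[
h_n(w)=\frac{q^{n/2}(1-w)}{1-wq^n},
\]
so that \eqref{eq:psi} becomes Kronecker's identity and $\cS$ becomes a multiple Kronecker sum.
\end{remark}

\end{document}
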